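# Stable circular orbits and accretion disks around black holes surrounded by dark fluid with Chaplygin-like and general equations of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of the set of stable circular orbits of the black hole surrounded by a Chaplygin-like dark fluid, for all values of its parameters. In the anti-de Sitter (AdS) and asymptotically flat cases there is exactly one marginally stable orbit, and every orbit outside it is stable. In the de Sitter case the stable orbits form a single band, which disappears at a critical cosmological constant. The AdS statement extends to every causal equation of state with monotone sound speed that obeys the relativistic convexity condition, including all causal modified Chaplygin gases. It also holds for every equation of state with $1/3\le dp/d\rho\le1$. This window is optimal: any larger one allows arbitrarily many disjoint stable bands. Consequences for the radiation flux and the epicyclic frequencies are derived.

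## 1 Introduction

In general relativity a thin accretion disk ends at the innermost stable circular orbit (ISCO). Around a Schwarzschild black hole (BH), all circular orbits beyond the ISCO are stable. A surrounding medium can change this by opening unstable gaps, where the standard disk model [1] no longer applies.

Earlier work on the number of marginally stable orbits includes the following. (i) Stuchlík and Hledík [2] settled the Schwarzschild–(anti-)de Sitter case by solving the marginal stability condition for the cosmological constant, a device that we borrow. (ii) Ono et al. [3] applied Sturm's theorem to metrics for which the condition is polynomial. (iii) Cunha, Herdeiro and Novo [4] showed that an asymptotically flat BH has an odd number of nondegenerate marginal orbits outside its outermost light ring; see also [5]. (iv) Energy conditions have been used to bound the ISCO radius [6]. These results do not determine the number of marginal orbits for a dark fluid with a nonlinear equation of state (EOS).

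Following Kiselev [7], Li et al. [8] constructed the BH surrounded by the Chaplygin-like dark fluid (CDF), $p=-B/\rho$. Mustafa et al. [9] studied its circular orbits and accretion disk in the AdS case through plots at selected parameter values. For $\Lambda=0$, Li et al. [10] found numerically either no stable orbit or one band, bounded by an ISCO and an outermost stable circular orbit (OSCO). Later papers treat geodesics for a modified Chaplygin fluid [11] and the horizon structure [12]. To our knowledge, it has not been proved that the stable orbits of these spacetimes always form a single band.

Here we prove this for the CDF with arbitrary parameters and any $\Lambda$ (Theorem 3). In the AdS case we prove it for two large classes of EOS (Theorem 1). We also show that causality alone does not suffice (Theorem 2).

Section 2 introduces the spacetime. Section 3 treats geodesic motion for a general EOS, and Section 4 the accretion disk. Section 5 gives the classification for the CDF and the epicyclic frequencies. Section 6 concludes.

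## 2 Black hole surrounded by dark fluid

We set $8\pi G=c=1$. A prime denotes $d/dr$ and a dot denotes $r\,d/dr$. The metric is

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2).$$

As in [7–9], the fluid is anisotropic, with $p_r=-\rho$ and $p_t=(\rho+3p)/2$. The EOS $p(\rho)$ refers to the angle-averaged pressure. The field equations are

$$(rf)'=1-r^2(\rho+\Lambda),\qquad \dot\rho=-3(\rho+p).\tag{2.1}$$

We assume that $p$ is $C^2$ on $(\rho_\infty,\infty)$, and that $\rho+p$ is positive there and tends to zero as $\rho\to\rho_\infty$. We also assume that $\xi=dp/d\rho$ is nonnegative and bounded. Then $\rho$ decreases to $\rho_\infty$ as $r\to\infty$, and the effective cosmological constant is

$$\Lambda_e=\Lambda+\rho_\infty .$$

We call the EOS *causal* if $0\le\xi\le1$. This is a condition on the averaged EOS, and we make no claim about perturbations of the fluid. The convexity condition of relativistic hydrodynamics [13, 14], in its non-strict form, is

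$$(\rho+p)\frac{d^2p}{d\rho^2}+2\xi(1-\xi)\ge0,\qquad\text{equivalently}\qquad\dot\xi\le6\xi(1-\xi).\tag{2.2}$$

For the CDF, $\rho=\sqrt{B+q^2/r^6}$, $\Lambda_e=\Lambda+\sqrt B$, and [8]

$$f=1-\frac{2M}r+\frac q{3r}\operatorname{arcsinh}\frac q{\sqrt B\,r^3}-\frac{r^2}3(\rho+\Lambda).\tag{2.3}$$

Here $\xi=B/\rho^2$ increases with $r$ from 0 to 1, and (2.2) holds with equality.

For a general EOS, define

$$\kappa=\tfrac32r^2(\rho+p),\qquad n=1+3\xi,\qquad P=rf-\tfrac12r^2f',\qquad U=f/r^2 .$$

Equations (2.1) give

$$\dot\kappa=-n\kappa,\qquad \rho'=-2\kappa/r^3,\qquad P'=1-\kappa,\qquad U'=-2P/r^4 .\tag{2.4}$$

The function $P$ does not depend on $\Lambda$. For the CDF,

$$P=r-3M+\frac q2\operatorname{arcsinh}\frac q{\sqrt B\,r^3}.$$

By a BH we mean a solution with $f(r_h)=0$ and $f>0$ immediately outside $r_h$. Extremal horizons are allowed. We consider only the static region outside $r_h$.

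**Lemma 1.** *For a BH, $P$ has exactly one zero $r_\gamma>r_h$, the photon sphere, and $P<0$ on $(r_h,r_\gamma)$. If $\Lambda_e\le0$, then $f>0$ for all $r>r_h$. For $r>r_\gamma$ we have $0<\kappa<1$ and*

$$Y:=\frac{rP'}P>\frac r{r-r_\gamma}>1 .$$

*Moreover, $Y\to1$ as $r\to\infty$.*

*Proof.* Since $n\ge1$, $P$ is strictly convex and $P'\to1$. We have $P(r_h)=-r_h^2f'(r_h)/2\le0$. Also, $P<0$ somewhere just outside $r_h$, because $U$ rises from zero. Convexity now gives the claims about $P$, $\kappa$ and $Y$. Finally, $U$ increases up to $r_\gamma$ and then decreases to $-\Lambda_e/3$. ∎

## 3 Geodesic motion regime

### 3.1 Circular motions

Let $s=rf'/(2f)=1-P/(rf)$, the squared orbital speed measured by a static observer. Timelike circular orbits require $0\le s<1$, and hence $r>r_\gamma$. Their energy, angular momentum and angular velocity are given by

$$E^2=\frac f{1-s},\qquad L^2=\frac{r^2s}{1-s},\qquad\Omega^2=\frac{sf}{r^2}.\tag{3.1}$$

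The radial frequency satisfies $\Omega_r^2=\frac12ff''-f'^2+\frac3{2r}ff'$ (see [10]). Since $r^2f''=2f-2P'$, this becomes

$$\Omega_r^2=\frac{f^2(1-s)}{r^2}\,\sigma,\qquad\sigma=1+4s-Y.\tag{3.2}$$

An orbit is stable if $\sigma>0$ and marginal if $\sigma=0$. Either condition forces $s>0$ and $Y<5$.

Introduce

$$z=\frac\kappa{1-\kappa},\qquad\nu=\frac{rP''}{P'}=nz,\qquad v=3Y-5,$$

$$\phi=\frac{(Y-1)(3Y-5)}{2Y}=\frac{v(v+2)}{2(v+5)} .$$

The function $\phi$ increases with $v$ for $v>0$. Differentiation gives

$$\dot s=(1-s)(1+2s-Y),\qquad\dot Y=Y(1+\nu-Y).\tag{3.3}$$

Therefore

$$\dot\sigma=Y(\phi-\nu)\quad\text{wherever }\sigma=0.\tag{3.4}$$

Where $Y<5$, define

$$\lambda(r)=\Lambda_e+3U-\frac{12P}{r^3(5-Y)} .$$

This function does not depend on $\Lambda$. By (2.4) and (3.3),

$$\sigma=\frac{(5-Y)(\lambda-\Lambda_e)}{3U},\qquad\dot\lambda=\frac{12PY(\phi-\nu)}{r^3(5-Y)^2}.\tag{3.5}$$

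The inequality $\lambda>\Lambda_e$ implies $U>0$. Hence **a stable orbit exists at $r>r_\gamma$ if and only if $Y<5$ and $\lambda(r)>\Lambda_e$.**

For large $r$ we have $\phi<0<\nu$, so $\lambda$ is decreasing there. Its limit is zero, so it is positive for large $r$. Consequently all distant orbits are stable when $\Lambda_e\le0$.

By (3.4), a second marginal orbit can occur only if $\nu\ge\phi$ at some marginal orbit. We now bound $v$ at such a point from both sides.

### 3.2 Estimate from the outer region

At a marginal orbit, $s=(Y-1)/4$. The quantity $\delta=r^2(\rho+\Lambda)$ then satisfies

$$1-\delta=f(1+2s)=(1-\kappa)\left[1+\frac{(Y-1)(Y-2)}{Y(5-Y)}\right].\tag{3.6}$$

**Lemma 2.** *Let $\Lambda_e\le0$ and $\sigma(r)=0$. Suppose that $n\ge n_o\ge1$ on $[r,\infty)$, and put $k=n(r)(n_o+2)/n_o$. Then $Y>2$. If also $\nu\ge\phi$, then*

$$k\ge k_0(v):=\frac{v(10-v)}{2(v-1)},$$

*with equality only if $n\equiv n_o$ on $[r,\infty)$. The function $k_0$ is strictly decreasing on $(1,10)$.*

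*Proof.* By (2.4),

$$\delta\le r^2(\rho-\rho_\infty)=2\int_1^\infty\kappa(ry)\,y^{-3}dy\le\frac{2\kappa(r)}{n_o+2}.\tag{3.7}$$

The last step is strict unless $n\equiv n_o$. Substitution in (3.6) gives

$$\frac{(Y-1)(Y-2)}{Y(5-Y)}\ge\frac\nu k>0 .$$

Thus $Y>2$, and $\nu\ge\phi$ yields $(v-1)/(10-v)\ge v/(2k)$. Monotonicity follows from $2k_0=8-(v-1)+9/(v-1)$. ∎

### 3.3 Estimate from the inner region

Fix $r>r_\gamma$. Quantities without an argument are evaluated at $r$. Dividing $P(r)=\int_{r_\gamma}^r(1-\kappa)$ by $rP'(r)$ gives

$$\frac1Y=\int_{r_\gamma/r}^1\bigl(1-\nu\chi(y)\bigr)dy,\qquad\chi(y)=\frac1n\left(\frac{\kappa(ry)}\kappa-1\right).\tag{3.8}$$

Integrating $U'=-2P/r^4$ by parts gives, for $0<x<1$,

$$\frac32xf(rx)=\frac Pr-1+\frac32x+\int_x^1\Bigl(1-\frac{x^3}{y^3}\Bigr)\kappa(ry)\,dy-\frac\delta2x^3 .\tag{3.9}$$

The next lemma uses the pairs $(n_j,v_j)$ of Table 1, together with $v_0=3.4$ and $n_{14}=4$. The table lists values of the elementary functions

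$$h(n,v)=1-\tau-\frac{2n\tau}v+\ln\Bigl(1+\frac{2n(v+5)}{v(v+2)}\Bigr)+\frac13\ln\frac{2\tau^4}{1+\tau},\qquad\tau=\sqrt{\frac{4-n}3},$$

$$b(v)=\frac13\Bigl(10+\frac{10}v-2v\Bigr),\qquad\beta(n)=3n+\frac8n-9 .$$

| $j$ | $n_j$ | $v_j$ | $10^3h(n_j,v_j)$ | $(n_j+2)\tau_j$ | $b(v_j)$ | $\beta(n_{j+1})$ |
|---|---|---|---|---|---|---|
| 1 | 8/3 | 2.90 | 4.9 | 3.11 | 2.549 | 2.542 |
| 2 | 2.94 | 2.63 | 2.8 | 2.93 | 2.847 | 2.838 |
| 3 | 3.08 | 2.46 | 2.1 | 2.81 | 3.048 | 3.034 |
| 4 | 3.17 | 2.34 | 2.0 | 2.71 | 3.197 | 3.190 |
| 5 | 3.24 | 2.24 | 2.0 | 2.63 | 3.328 | 3.325 |
| 6 | 3.30 | 2.15 | 2.3 | 2.56 | 3.450 | 3.439 |
| 7 | 3.35 | 2.07 | 2.4 | 2.49 | 3.563 | 3.553 |
| 8 | 3.40 | 1.99 | 3.4 | 2.41 | 3.681 | 3.669 |
| 9 | 3.45 | 1.90 | 3.0 | 2.33 | 3.821 | 3.810 |
| 10 | 3.51 | 1.79 | 3.5 | 2.22 | 4.002 | 3.999 |
| 11 | 3.59 | 1.63 | 3.5 | 2.06 | 4.291 | 4.287 |
| 12 | 3.71 | 1.50 | 55 | 1.77 | 4.555 | 4.384 |
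| 13 | 3.75 | 1.30 | 21 | 1.65 | 5.030 | 5 |

*Table 1. The last column is rounded up, and the three before it are rounded down. The last two columns are needed only in Section 5.*

**Lemma 3.** *Let the EOS be causal and satisfy (2.2), and let $\Lambda$ be arbitrary. At any $r>r_\gamma$ with $\nu\ge\phi$ we have $v<3.4$. If in addition $n\ge n_j$, then $v<v_j$.*

*Proof.* We may assume $v>0$. Put $D=1-\xi+\xi y^6$. Integrating (2.2) inward gives $\xi(ry)\ge\bar\xi(y):=\xi y^6/D$ for $y\le1$. Hence

$$\chi(y)\ge\chi_n(y):=\frac1n\Bigl(\frac1{y\sqrt D}-1\Bigr)\ge0 .$$

By (3.8), with $x=r_\gamma/r$,

$$\frac1Y\le\int_x^1(1-\phi\chi_n)\,dy.\tag{3.10}$$

*Step 1: a bound for all $n$.* For $0<\xi<1$ we have

$$-y\,\partial_y\chi_n=\frac{\psi(\bar\xi)}{\psi(\xi)},\qquad\psi(\xi)=(1+3\xi)\,\xi^{-1/6}(1-\xi)^{2/3}.$$

The derivative of $\psi$ has the sign of $-(3\xi-1)(9\xi-1)$. Since $\bar\xi\le\xi$, the ratio is at least

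$$\psi(1/9)/\psi(1/3)=(2^{14}/3^9)^{1/6}>\mu:=31/32 .$$

Thus $\chi_n\ge\mu\ln(1/y)$, and by continuity this also holds for $\xi=0,1$. Maximizing (3.10) over $x$, with $a=1/(\mu\phi)$, gives

$$\frac1Y\le\frac{e^{-a}-1+a}a\le\frac{3a}{6+2a}.\tag{3.11}$$

The last inequality holds because $6-4a+a^2-(6+2a)e^{-a}$ is convex and vanishes at $a=0$ together with its derivative.

It follows that $Y\ge2\mu\phi+2/3$. This reads $61v^2-70v-480\le0$, so $v<3.44$. If $3.4\le v<3.44$, then $\mu\phi>1.058$. The middle term of (3.11) is then below $0.354$, whereas $1/Y>0.355$. Hence $v<3.4$.

*Step 2: monotonicity in $n$.* Let $m=1+9\xi$. Since $D\ge y^{6\xi}$,

$$2n^2yD^{3/2}\,\partial_\xi\chi_n=m(1-y^6)-6+6yD^{3/2}\ge m(1-y^6)-6(1-y^m).$$

The right side is nonnegative for $m\ge6$, because $(1-y^m)/m$ decreases with $m$. Thus $\chi_n$ is nondecreasing in $n$ for $n\ge8/3$.

*Step 3: an explicit bound.* For $1<n<4$, the inequality $\operatorname{arcsinh}t>\ln2t$ gives

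$$\int_x^1\frac{dy}{y\sqrt D}=\frac1{3\tau}\Bigl[\operatorname{arcsinh}\frac\tau{\sqrt\xi\,x^3}-\ln\frac{1+\tau}{\sqrt\xi}\Bigr]\ge\frac1\tau\Bigl[\ln\frac1x+\frac13\ln\frac{2\tau}{1+\tau}\Bigr].$$

Insert this in the right side of (3.10). The resulting bound is largest at $x=\phi/[\tau(n+\phi)]$. Using $(1-1/Y)/\phi=2/v$, we obtain

$$\frac1Y-\int_x^1(1-\phi\chi_n)\,dy\ge\frac\phi{n\tau}\,h(n,v)\qquad\text{for all }x\in(0,1).$$

Together with Step 2 and (3.10), this shows that $n\ge n_j$ implies $h(n_j,v)\le0$.

*Step 4: induction on $j$.* We have

$$\partial_vh=\frac{2n}{v^2}(\tau-R),\qquad R=\frac v{v+2}\cdot\frac{v^2+10v+10}{v^2+(2n+2)v+10n}.$$

Let $8/3\le n<4$ and $0<v\le3.4$. The second factor in $R$ is at most 1, so $R<2/3=\tau_1$. Also $R<v/(n+2)$, since this is equivalent to

$$v^3+\bigl[(n+2)v^2-4(4-n)v+10(n-2)\bigr]>0,$$

and the bracket has negative discriminant.

Table 1 shows that $v_{j-1}<(n_j+2)\tau_j$ for $j\ge2$. Hence $h(n_j,\cdot)$ increases on $[v_j,v_{j-1}]$ for every $j\ge1$. It is positive at $v_j$, so it is positive on that interval. Therefore $n\ge n_j$ and $v<v_{j-1}$ imply $v<v_j$. ∎

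### 3.4 Uniqueness of the marginally stable orbit

**Theorem 1.** *Consider a BH with $\Lambda_e\le0$ and a causal EOS. Assume one of the following:*

*(a) $dp/d\rho$ is a monotone function of $\rho$, and (2.2) holds;*

*(b) $1/3\le dp/d\rho\le1$.*

*Then there is exactly one marginally stable orbit $r_I$. Circular orbits exist for all $r>r_\gamma$. They are unstable for $r<r_I$ and stable for $r>r_I$. Moreover, $r_I>5r_\gamma/4$, and the orbital speed at $r_I$ exceeds $1/2$.*

*Proof.* We have $\sigma\to-\infty$ as $r\downarrow r_\gamma$, and $\sigma>0$ for large $r$. By (3.4), uniqueness follows if $\nu<\phi$ at every zero of $\sigma$. Suppose instead that $\sigma=0$ and $\nu\ge\phi$ at some $r$.

*Case (a), $d^2p/d\rho^2\le0$.* Here $n$ is nondecreasing in $r$, so Lemma 2 applies with $n_o=n$ and $k=n+2$. Lemma 3 contradicts it in each of three ranges:

- If $n\le8/3$, then $k\le14/3<k_0(3.4)<k_0(v)$.
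- If $8/3\le n\le3.3$, then $k\le5.3<k_0(2.9)<k_0(v)$.
- If $n\ge3.3$, then $k\le6<k_0(2.15)<k_0(v)$.

*Case (a), $d^2p/d\rho^2\ge0$.* Now $n$ is nonincreasing in $r$. Thus $\chi\ge(y^{-n}-1)/n$, and this lower bound increases with $n$.

If $n\ge2$, then $\chi\ge(y^{-2}-1)/2$. Equation (3.8), with $x=r_\gamma/r$, gives

$$\nu\le\frac{2x(1-x-1/Y)}{(1-x)^2}\le\frac{(Y-1)^2}{2Y}.$$

With $\nu\ge\phi$ this forces $Y\le2$, contrary to Lemma 2.

If $n<2$, we use $\chi\ge1/y-1$. Maximizing (3.8) over the lower limit gives

$$\frac1Y\le1-\nu\ln\Bigl(1+\frac1\nu\Bigr)\le\frac1{1+2\nu}.$$

With $\nu\ge\phi$ this forces $v\le5/2$, so $k_0(v)\ge25/4$. But Lemma 2 with $n_o=1$ has $k=3n<6$, a contradiction.

*Case (b).* Here $2\le n\le4$ everywhere. Lemma 2 with $n_o=2$ gives $k_0(v)\le2n\le8$, so $v\ge2$ and $\phi\ge4/7$. Write $\kappa=2Q^2$ with $Q>0$. From $\phi\le\nu\le4z$ we get $Q\ge1/4$.

Take $x=r_h/r$ in (3.9). Using $\kappa(ry)\ge\kappa/y^2$, and $\delta\le\kappa/2$ from (3.7), we find

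$$\frac Pr\le1+\kappa-\frac32x-\frac{3\kappa}{4x}\le(1-Q)(1-2Q).$$

Since $P>0$ and $\kappa<1$, we have $Q<1/2$. Therefore

$$Y\ge Y_Q:=\frac{1-2Q^2}{(1-Q)(1-2Q)}\ge\frac73 .$$

Consequently

$$0\ge\phi-4z\ge\phi|_{Y=Y_Q}-4z=\frac{Q(4Q-1)(8Q^2-13Q+6)}{2(1-Q)(1-2Q)(1-2Q^2)} .$$

The quadratic factor in the numerator is positive, so $Q=1/4$. Then $v=2$ and $n(r)=4$, and equality holds in Lemma 2. This requires $n\equiv2$ on $[r,\infty)$, a contradiction.

Finally, for $r>r_\gamma$, (3.7) with $n_o=1$ gives $f(1+2s)=1-\delta>1-\kappa=Yf(1-s)$. Hence $s>0$, and the orbits exist. The two bounds follow from $2<Y(r_I)<5$, Lemma 1 and $s(r_I)=(Y(r_I)-1)/4$. ∎

**Corollary.** *Theorem 1 applies to the CDF. It also applies to every causal modified Chaplygin gas, that is, to $p=A\rho-B\rho^{-\alpha}$ with $A\ge0$, $B>0$, $\alpha>0$ and $\xi_+:=A+\alpha(1+A)\le1$.*

*Proof.* Here $A<\xi<\xi_+$, and

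$$0\le-(\rho+p)\frac{d^2p}{d\rho^2}=(1+\xi_+)\frac{(\xi-A)(\xi_+-\xi)}{\xi_+-A}\le(1+\xi_+)\,\xi\Bigl(1-\frac\xi{\xi_+}\Bigr)\le2\xi(1-\xi).\qquad∎$$

Any causal EOS with $d^2p/d\rho^2\ge0$ satisfies (2.2) automatically. This covers the linear laws $p=w\rho$ with $0\le w\le1$, and polytropes with adiabatic index in $(1,2]$.

### 3.5 Optimality of the conditions

**Theorem 2.** *(i) Let $J\subset[0,\infty)$ be an interval strictly containing $[1/3,1]$. For every $N$ there is a smooth EOS with $dp/d\rho\in J$ that admits an AdS BH with at least $N$ disjoint bands of stable orbits.*

*(ii) There is a smooth causal EOS with monotone $dp/d\rho$ that admits an AdS BH with at least two bands. Thus (2.2) cannot be dropped from Theorem 1(a).*

*Proof.* Any smooth bounded profile $n(r)\ge1$ and value $\kappa(1)$ determine $\kappa(r)$. Set

$$\rho=2\int_r^\infty\kappa(t)\,t^{-3}dt,\qquad p=\frac{2\kappa}{3r^2}-\rho .$$

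Since $\rho$ is strictly decreasing, this defines a smooth EOS with $\xi=(n-1)/3$ and $\rho_\infty=0$.

Prescribing $Y(1)$ and $\sigma(1)=0$ then fixes the metric, through $P(1)=(1-\kappa)/Y$ and (3.6). Its cosmological constant is $\Lambda_e=\delta-\rho(1)$. The solution is an AdS BH if $\Lambda_e<0$ and the right side of (3.9), with $r=1$, is negative for some $x$.

We use the profiles

$$n=n_-+(n_+-n_-)\,\omega\bigl((r-1)/\epsilon\bigr),$$

where $\omega$ is smooth, $0\le\omega\le1$, and $\omega(t)=0$ for $t\le0$. The metric for $r\le1$ does not depend on $\epsilon$. Over a radial interval of length $O(\epsilon)$, the functions $s$, $Y$ and $\kappa$ change by $O(\epsilon)$. Hence (3.3) gives, uniformly for bounded $t$,

$$\lim_{\epsilon\to0}\frac{\sigma(1+\epsilon t)}\epsilon=Y\int_0^t\bigl[\phi-z\bigl(n_-+(n_+-n_-)\omega(t')\bigr)\bigr]dt',\tag{3.12}$$

where $Y$, $\phi$ and $z$ are taken at $r=1$.

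(i) Take $Y=7/3$, so that $\phi=4/7$ and $\delta=(15\kappa-1)/14$. First let $n$ be constant. The values $(n,\kappa)=(2,1/8)$ give the extremal Reissner–Nordström metric $f=(1-1/(4r))^2$, with $z=1/7$. At these values both $\Lambda_e=\delta-2\kappa/(n+2)$ and the right side of (3.9) at $x=1/4$ vanish. Nearby, both are strictly increasing in $n$ and in $\kappa$.

If $J$ extends above 1, choose $n_-=2$, an allowed $n_+>4$, and $\kappa$ slightly below $1/8$. If $J$ extends below $1/3$, choose an allowed $n_-$ slightly below 2, $n_+=4$, and then $\kappa$ sufficiently close to $1/8$ from above. In both cases the constant profile $n_-$ gives an AdS BH, and

$$n_-z<\phi<n_+z .$$

The integrand in (3.12) is therefore positive where $\omega=0$ and negative where $\omega=1$. We can choose a compactly supported $\omega$ for which the integral changes sign at least $2N$ times. For small $\epsilon$, so does $\sigma$. The horizon is unchanged, and $\Lambda_e$ remains negative.

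(ii) Take $Y=8/3$, $\kappa=1/5$, $n_-=1$ and $n_+=4$. Then $\phi=15/16$, $z=1/4$ and $\delta=2/35$. Let $\omega$ be nondecreasing, with $\omega=0$ for $t\le1$ and $\omega=1$ for $t\ge2$.

As $\epsilon\to0$, $\Lambda_e\to2/35-1/15<0$. At $x=3/20$ the right side of (3.9) is below $-0.475+\frac15\ln\frac{20}3<0$. We thus have an AdS BH.

The integral (3.12) is positive at $t=1$ and negative for large $t$. For small $\epsilon$, a stable band is therefore followed by unstable orbits, which separate it from the stable orbits at large $r$. ∎

## 4 Accretion regime

For a thin disk with accretion rate $\dot{\mathcal M}$ (the dot here denotes a time derivative) and no torque at $r_I$, the radiation energy flux is [1]

$$K=-\frac{\dot{\mathcal M}}{4\pi r}\,\frac{\Omega'}{(E-\Omega L)^2}\int_{r_I}^r(E-\Omega L)L'\,dr .$$

From (2.4), (3.1) and (3.3),

$$E-\Omega L=\sqrt{\frac Pr},\qquad(\Omega^2)'=-\frac{(Y-1)P}{r^4},\qquad L'=\frac{L\sigma}{2rs}.$$

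Hence

$$K=\frac{\dot{\mathcal M}\,(Y-1)}{8\pi r^4\Omega}\int_{r_I}^r\sqrt{\frac Pr}\;\frac{L\sigma}{2rs}\,dr .$$

Under the hypotheses of Theorem 1, the disk has no gap and $K>0$ at every $r>r_I$.

For the CDF with $\Lambda_e=-3/\ell^2<0$, the large-$r$ behavior is

$$Y-1\sim\frac{3M}r,\qquad\Omega\to\frac1\ell,\qquad L\sim\frac{r^2}\ell,\qquad E\sim\frac{r^2}{\ell^2}.$$

It follows that

$$K\sim\frac{3M\dot{\mathcal M}}{8\pi r^3},\qquad4\pi\int_{r_I}^{r_{\rm out}}rKE\,dr\sim\frac{3M\dot{\mathcal M}}{2\ell^2}\,r_{\rm out}.$$

The leading tail of the flux does not depend on $q$, $B$ or $\Lambda$. The total luminosity grows linearly with the outer radius. The efficiency $1-E$ used in [9] presupposes $E\to1$ at infinity, so it does not give the radiated fraction of the rest mass in AdS.

## 5 Circular equatorial geodesics of the Chaplygin black hole

We now allow either sign of $\Lambda_e$ in (2.3).

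**Theorem 3.** *Fix $M$, $q>0$ and $B>0$ such that (2.3) is a BH for some $\Lambda$. There is a number $\Lambda_c(M,q,B)>0$ with the following properties, for every $\Lambda$ that gives a BH.*

1. *If $\Lambda+\sqrt B\le0$, the stable circular orbits fill an interval $(r_I,\infty)$.*
2. *If $0<\Lambda+\sqrt B<\Lambda_c$, they fill one bounded interval $(r_I,r_O)$.*
3. *If $\Lambda+\sqrt B\ge\Lambda_c$, there are none.*

*The ISCO radius $r_I$ strictly increases with $\Lambda$, and the OSCO radius $r_O$ strictly decreases. Moreover, $\Lambda_c=\lambda(r_*)$, where $r_*$ is the unique root of $\nu=\phi$ in $(r_\gamma,\infty)$.*

*Proof.* Let

$$H=2Y(\phi-\nu)=(Y-1)(3Y-5)-2\nu Y .$$

For the CDF, $\dot n=2(n-1)(4-n)$. Therefore

$$-\frac{rP'''}{P''}=n+1-\frac{\dot n}n=\beta(n).$$

Since $\nu Y=r^2P''/P$, its logarithmic derivative with respect to $\ln r$ is $2-\beta-Y$.

At a zero of $H$ we have $v>0$, and (3.3) gives $\dot Y=(Y-1)(Y-5)/2$. Hence, at such a zero,

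$$\dot H=(Y-1)\bigl[6Y^2-30Y+30+\beta v\bigr]=(Y-1)\,v\,\bigl[\beta(n)-b(v)\bigr].$$

The function $b$ is decreasing. The function $\beta$ is at most 2 on $[1,8/3]$ and increasing on $[8/3,4]$. We apply Lemma 3:

- If $n\le8/3$, then $b(v)>b(3.4)>2\ge\beta(n)$.
- If $n_j\le n\le n_{j+1}$, then Table 1 gives $b(v)>b(v_j)>\beta(n_{j+1})\ge\beta(n)$.

Thus $\dot H<0$ at every zero of $H$. By Lemma 3, $H>0$ wherever $Y\ge2.8$, and in particular near $r_\gamma$. For large $r$, $H<0$. So $H$ has exactly one zero $r_*$.

Wherever $Y=5$, the inequality $H>0$ means $\nu<4$, and (3.3) gives $\dot Y<0$. Hence $\{Y<5\}$ is a single interval $(r_5,\infty)$, and it contains $r_*$.

By (3.5), $\lambda$ increases strictly from $-\infty$ on $(r_5,r_*)$. It then decreases strictly to zero on $(r_*,\infty)$. In particular $\lambda(r_*)>0$. All the claims follow from the criterion $\lambda(r)>\Lambda_e$. ∎

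Setting $\Lambda=0$ proves the single-band picture found numerically in [10]. As a check, setting $\kappa=0$ gives $Y(r_*)=5/3$, $r_*=15M/2$ and $\Lambda_cM^2/3=12/15^4$, which is the value of [2].

### 5.1 Epicyclic frequencies

By spherical symmetry, the vertical frequency is $\Omega_\theta=\Omega$. Equations (3.1) and (3.2) give

$$\frac{\Omega_r^2}{\Omega_\theta^2}=\frac Pr\Bigl(4-\frac{Y-1}s\Bigr).$$

Since $Y>1$, the ratio $P/r$ increases to 1. Hence $0<\Omega_r<2\Omega_\theta$ on every stable orbit.

In the AdS case, $s\to1$ and $Y\to1$ at infinity. The ratio $\Omega_r/\Omega_\theta$ therefore takes every value in $(0,2)$ on $(r_I,\infty)$. In the de Sitter case of Theorem 3, $\Omega_r$ vanishes at both ends of the band and nowhere inside it.

## 6 Conclusion

We have replaced the study of sample parameter values by statements valid on the whole parameter space. The main findings are as follows.

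- For the CDF black hole, the stable circular orbits always form at most one band. The band is unbounded for $\Lambda\le-\sqrt B$, bounded for $0<\Lambda+\sqrt B<\Lambda_c$, and absent otherwise.
- For $\Lambda_e\le0$, the marginally stable orbit is unique for every causal EOS with monotone sound speed that satisfies the convexity condition. This includes all causal modified Chaplygin gases.
- The window $1/3\le dp/d\rho\le1$ guarantees uniqueness with no condition on the second derivative. It cannot be enlarged at either end.
- The AdS Chaplygin disk has positive flux everywhere beyond its ISCO, with a tail that does not depend on the fluid parameters.

Our de Sitter classification covers the CDF only, not the whole modified Chaplygin family. Rotation and the spherical accretion flows also considered in [9] are not treated here.
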